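\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_\mathrm{m}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\hatU}{\widehat{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pscal}[1]{\langle #1 \rangle}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\title{A short proof of Katz's theorem on Galois measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Katz's description of the Galois measures on the Tate module of a height two formal group over an unramified base, and of Berger's injectivity and surjectivity theorem for the Katz map. The argument rests on one identity between modules of locally constant functions.
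\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{Kat77}, Katz stated without proof a description, in terms of power series, of the Galois measures attached to a formal group of height two over an unramified base. Ardakov and Berger proved it for the Lubin--Tate groups of $\QQ_{p^2}$ (Theorem 1.6.1 of \cite{AB24}). Berger \cite{Ber25} then shortened their argument and removed the Lubin--Tate hypothesis; his proof is the simplest earlier one that we know of. This paper gives a more elementary proof, which is carried out almost entirely at finite level. We begin by recalling the statements.

\subsection*{Formal groups}
Fix a finite unramified extension $K/\Qp$, with residue field $k$ and absolute Galois group $G_K$, and put $q=p^2$. Let $G$ be a one-dimensional formal group of height $2$ over $\OO_K$. Its Cartier dual $H$ is a formal group of the same kind \cite{Tat67}. We choose coordinates $X$ on $G$ and $Y$ on $H$.

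The Tate module $T=T_pH$ consists of the sequences $t=(t_0,t_1,\hdots)$ of points of $H$ with $t_0=0$ and $[p]_H(t_{n+1})=t_n$. Thus $(pt)_{n+1}=t_n$, and $t \in p^nT$ if and only if $t_n=0$. We write $T^\times = T \setminus pT$. Each $t \in T$ defines a homomorphism $G \to \Gm$ over $\OO_{\Cp}$, that is, a series $t(X) \in 1+X\OO_{\Cp}\dcroc{X}$ satisfying $t(X \oplus_G X')=t(X)t(X')$.

\subsection*{The covariant bialgebra of $G$}
The completed covariant bialgebra $\hatU(G)$ is the module of $(p,X)$-adically continuous linear forms $\OO_K\dcroc{X} \to \OO_K$. Such a form $u$ amounts to a sequence $\lambda_i = u(X^i)$ in $\OO_K$ that tends to $0$. Throughout, $S$ is a flat $\OO_K$-algebra that is $p$-adically complete and separated, and $\Hom$ means $\Hom_{\OO_K}$. The pairing $\pscal{u,\sum_i b_iX^i} = \sum_i \lambda_i b_i$ identifies $S\dcroc{X}$ with $\Hom(\hatU(G),S)$.

\subsection*{The Katz map}
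Let $C=C^0_{\Gal}(T,\OO_{\Cp})$ be the ring of continuous $G_K$-equivariant functions $T \to \OO_{\Cp}$. Katz considers the map
\[ \calK : \hatU(G) \to C, \qquad \calK(u)(t) = \pscal{u,t(X)}. \]
For $t \in T^\times$, put $K_n=K(t_n)$ and let $K_\infty$ be the closure of $\cup_n K_n$ in $\Cp$. The Ax--Sen--Tate theorem shows that $\calK_t(u) = \calK(u)(t)$ lies in $\OO_{K_\infty}$.

\subsection*{Galois measures}
An $S$-valued Galois measure is an element of $\Hom(C,S)$. It is supported on $T^\times$ if it kills every function that vanishes on $T^\times$. The transpose of $\calK$ is a map $\calK^\ast : \Hom(C,S) \to S\dcroc{X}$. Its image is described by means of the operator $\psi$ on $S\dcroc{X}[1/p]$ given by
\[ (\psi f)([p]_G(X)) = \frac{1}{q} \sum_{\omega \in G[p]} f(X \oplus_G \omega). \]
A series $f$ is called $\psi$-integral when all the $\psi^n f$, for $n \geq 0$, belong to $S\dcroc{X}$.

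\subsection*{Main results}
We prove the two theorems of \cite{Ber25}, the first of which is Katz's statement.

\begin{enonce*}{Theorem A}
The map $\calK^\ast$ is a bijection from $\Hom(C,S)$ onto the set of $\psi$-integral elements of $S\dcroc{X}$. Under this bijection, the measures supported on $T^\times$ correspond to the series killed by $\psi$.
\end{enonce*}

\begin{enonce*}{Theorem B}
We have $\ker \calK = 0$, and $\calK_t(\hatU(G)) = \OO_{K_\infty}$ for every $t \in T^\times$.
\end{enonce*}

In \cite{Ber25}, the surjectivity of $\calK_t$ is obtained by computing the Newton polygon of $t(X)-1$. The injectivity of $\calK$ is obtained by writing $\hatU(G)$ as a quotient of an analogue of Fontaine's ring $\widetilde{\mathbf{A}}^+$ and finding the kernels of the maps $\theta \circ \varphi^n$ on that ring. The passage from Theorem B to Theorem A is left to \S 3.4 of \cite{AB24}.

We need none of these three steps. By Cartier duality, $\hatU(G)$ is the completion of the ring $R$ generated by the functions $y_n : t \mapsto t_n$, and $\calK$ is evaluation. The surjectivity of $\calK_t$ follows at once. We then compare $R$ with the ring $L$ of all locally constant elements of $C$. Let $V$ be the operator that moves a function from $T$ to $pT$ and extends it by zero. Since $T^\times$ is a single Galois orbit and $\OO_{K_n}=\OO_K[t_n]$, we have
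\[ L = R + VL. \]
Iterating this identity gives $L=\sum_j V^jR$, whose dual is Theorem A. It also gives $p^n y_{n+1} L \subset R$, which yields the injectivity of $\calK$ with an optimal bound.

Several ingredients come from earlier work. The use of the Cartier duals of the $G[p^n]$ is taken from \cite{AB24} and \cite{Ber25}, and Lemmas \ref{eisenstein} and \ref{dense} below are essentially Lemmas 1.1 and 4.1 of \cite{Ber25}. The relation between $\psi$ and restriction to $pT$ is classical for $\Gm$, and is used in \cite{AB24} for Lubin--Tate groups. Duality between a $p$-divisible group and its dual Tate module is developed in great generality by Graham, van Hoften and Howe \cite{GHH25}. We prove everything that we use, apart from the standard facts recalled in \S\ref{prelim}.

\subsection*{AI disclosure}
This paper was written by an AI model.

\section{Preliminaries}
\label{prelim}

We use Weierstrass preparation and division freely. We also use the Ax--Sen--Tate theorem \cite{Ax70}: if $M/K$ is algebraic, the fixed field of $\Gal(\Qpbar/M)$ in $\Cp$ is the closure of $M$.

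For $n \geq 0$, the coordinate rings of $G_n=G[p^n]$ and $H_n=H[p^n]$ are
\[ A(G_n) = \OO_K\dcroc{X}/[p^n]_G(X) \quad\text{and}\quad A(H_n) = \OO_K\dcroc{Y}/[p^n]_H(Y). \]
They are free of rank $q^n$ over $\OO_K$, and their reductions modulo $p$ are $k\dcroc{X}/X^{q^n}$ and $k\dcroc{Y}/Y^{q^n}$. Their generic fibres are \'etale. In particular the zeroes of $[p^n]_H(Y)$, which are the $t_n$ for $t \in T$, are simple.

We now spell out the definitions of $H$ and of $t(X)$ (\S 2.3 and \S 4 of \cite{Tat67}). Cartier duality identifies $A(H_n)$ with $\Hom(A(G_n),\OO_K)$, in such a way that:
\begin{enumerate}
\item[(D1)] the transpose of the projection $A(G_{n+1}) \to A(G_n)$ is $P(Y) \mapsto P([p]_H(Y))$;
\item[(D2)] the image of $t(X)$ in $\OO_{\Cp} \otimes A(G_n) = \Hom(A(H_n),\OO_{\Cp})$ is the point $t_n$ of $H_n$, namely the map $P(Y) \mapsto P(t_n)$.
\end{enumerate}
The assignment $t \mapsto t(X)$ is a group homomorphism, so that $(pt)(X)=t([p]_G(X))$. By (D2), the character $\omega \mapsto t(\omega)$ of $G[p]$ is trivial if and only if $t_1=0$.

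\begin{lemm}
\label{eisenstein}
The set $T^\times$ is a single $G_K$-orbit, and $\OO_{K_n}=\OO_K[t_n]$ for $t \in T^\times$ and $n \geq 0$.
\end{lemm}

\begin{proof}
Let $s,t \in T^\times$ and $n \geq 1$. Both $s_n$ and $t_n$ are zeroes of $[p^n]_H(Y)/[p^{n-1}]_H(Y)$. This series is nonzero modulo $p$ and its constant term is $p$, a uniformizer of $K$. It is thus a unit times an Eisenstein polynomial. Hence $\OO_{K_n}=\OO_K[t_n]$ (Chapter I, \S 6 of \cite{Ser79}), and the closed set $\{\sigma \in G_K : \sigma(t_n)=s_n\}$ is nonempty. These sets decrease with $n$, so they have a common element by compactness.
\end{proof}

\begin{lemm}
\label{modp}
Let $M \subset N$ be torsion-free $\OO_K$-modules such that $M/p \to N/p$ is bijective. Then $M/p^m \to N/p^m$ is bijective for all $m$, and so is $\Hom(N,S) \to \Hom(M,S)$.
\end{lemm}

\begin{proof}
Use induction on $m$, and then $\Hom(M,S) = \varprojlim_m \Hom(M/p^m,S/p^m)$.
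\end{proof}

\section{The Katz map}

Let $R_n$ be the module of linear forms on $\OO_K\dcroc{X}$ that factor through $A(G_n)$. They are continuous because $X^{q^n} \in pA(G_n)$. We put $R=\cup_n R_n \subset \hatU(G)$.

\begin{lemm}
\label{dense}
The maps $R_n/p \to R/p$ are injective, and $R/p \to \hatU(G)/p$ is bijective.
\end{lemm}

\begin{proof}
The space $\hatU(G)/p$ consists of the linear forms on $k\dcroc{X}$ that kill $X^m k\dcroc{X}$ for some $m$. Since $A(G_n)$ is free, $R_n/p$ is the dual of $A(G_n)/p=k\dcroc{X}/X^{q^n}$. So $\hatU(G)/p$ is the increasing union of the $R_n/p$.
\end{proof}

We have $R_n=A(H_n)=\OO_K[y_n]$, where $y_n$ is the class of $Y$, and $y_n=[p]_H(y_{n+1})$ by (D1). Property (D2) says exactly that
\begin{equation}
\label{eval}
\calK(P(y_n))(t) = P(t_n) \qquad \text{for $P \in \OO_K\dcroc{Y}$ and $t \in T$.}
\end{equation}
As the $t_n$ are all the zeroes of $[p^n]_H(Y)$ and these are simple, $\calK$ is injective on each $R_n$. From now on we regard $R$ as a subring of $C$, so that $y_n$ is the function $t \mapsto t_n$.

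\begin{defi}
Let $L_n$ be the ring of those $F \in C$ for which $F(t)$ depends only on $t_n$, and let $L=\cup_n L_n$. For $F \in C$, define $VF \in C$ by $(VF)(pt)=F(t)$ for $t \in T$, and $VF=0$ on $T^\times$.
\end{defi}

We have $R_n \subset L_n$ and $L \cap p^mC=p^mL$. The set $VC$ consists of the elements of $C$ that vanish on $T^\times$. Since $(pt)_n=t_{n-1}$, we also have $L_n \cap VC = VL_{n-1}$ for $n \geq 1$.

\begin{lemm}
\label{pV}
We have $p \cdot VR_n \subset R_{n+1}$.
\end{lemm}

\begin{proof}
Let $Q(Y)=[p]_H(Y)/Y$. The function $Q(y_1)$ equals $p$ on $pT$ and $0$ on $T^\times$. Therefore $p \cdot V(P(y_n)) = Q(y_1) P(y_{n+1})$ for all $P \in \OO_K[Y]$.
\end{proof}

\section{Surjectivity of $\calK_t$}

Fix $t \in T^\times$.

\begin{prop}
\label{surj}
We have $\calK_t(R_n)=\OO_{K_n}$ for all $n$, and $\calK_t(\hatU(G))=\OO_{K_\infty}$.
\end{prop}

\begin{proof}
By \eqref{eval} and Lemma \ref{eisenstein}, $\calK_t(R_n)=\OO_K[t_n]=\OO_{K_n}$. Hence $\calK_t : \hatU(G) \to \OO_{K_\infty}$ is onto modulo $p$. Both modules are $p$-adically complete and separated, so it is onto.
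\end{proof}

\begin{rema}
Formula \eqref{eval} shows that the points $u_n$ of Proposition 3.3 of \cite{Ber25} are the $t_n$ themselves. This is why we need no information on the coefficients of $t(X)$.
\end{rema}

The next statement is the identity on which the rest of the paper depends.

\begin{prop}
\label{key}
We have $L_n=R_n+VL_{n-1}$ for all $n \geq 1$. Consequently,
\[ L = R+VL \quad\text{and}\quad L = \sum_{j \geq 0} V^jR. \]
\end{prop}

\begin{proof}
Let $F \in L_n$. The value $F(t)$ is fixed by $\Gal(\Qpbar/K_n)$, so it lies in $\OO_{K_n}$. By Proposition \ref{surj}, there is $r \in R_n$ with $r(t)=F(t)$. The equivariant function $F-r$ vanishes at $t$, hence on its orbit $T^\times$. Thus $F-r \in L_n \cap VC = VL_{n-1}$. The reverse inclusion is clear. The last formula follows by induction, since $L_0=\OO_K=R_0$.
\end{proof}

\section{Injectivity of $\calK$}

\begin{lemm}
\label{conductor}
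For all $n \geq 0$, we have $p^n y_{n+1} L \subset R$.
\end{lemm}

\begin{proof}
Proposition \ref{key} gives $L=R+VR+\cdots+V^nR+V^{n+1}L$. By Lemma \ref{pV}, multiplication by $p^n$ sends the first $n+1$ terms into $R$. The last term is killed by $y_{n+1}$, because its elements vanish outside $p^{n+1}T$ while $y_{n+1}$ vanishes on $p^{n+1}T$.
\end{proof}

\begin{prop}
\label{bound}
If $u \in R_n+p\hatU(G)$ and $u \notin p\hatU(G)$, then $\calK(u) \notin p^{n+1}C$.
\end{prop}

\begin{proof}
By Lemmas \ref{modp} and \ref{dense}, we may modify $u$ by an element of $p^{n+1}\hatU(G)$ and assume that $u \in R$. Then $u \equiv P(y_n) \bmod pR$, for a polynomial $P$ whose reduction modulo $p$ vanishes to some order $d<q^n$ at $Y=0$. The reduction of $Y \cdot P([p]_H(Y))$ vanishes to order $qd+1<q^{n+1}$, so $y_{n+1}P(y_n)$ is nonzero in $R_{n+1}/p=k\dcroc{Y}/Y^{q^{n+1}}$. By Lemma \ref{dense}, it follows that $y_{n+1}u \notin pR$.

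If $u$ belonged to $p^{n+1}C$, it would belong to $p^{n+1}L$, and Lemma \ref{conductor} would give $y_{n+1}u \in pR$. This is a contradiction.
\end{proof}

\begin{coro}
The map $\calK$ is injective.
\end{coro}

\begin{proof}
A nonzero element of $\hatU(G)$ can be written as $p^mu$ with $u \notin p\hatU(G)$. By Lemma \ref{dense}, Proposition \ref{bound} applies to $u$ for some $n$. Hence $\calK(p^mu)=p^m\calK(u) \neq 0$.
\end{proof}

Together with Proposition \ref{surj}, this proves Theorem B.

\begin{rema}
The exponent $n+1$ in Proposition \ref{bound} cannot be lowered. Indeed, the class of $[p^n]_H(Y)/Y$ in $R_n$ is nonzero modulo $p$, and as a function it is $p^n$ times the characteristic function of $p^nT$. For related estimates in the Lubin--Tate case, see \S 1.7 of \cite{AB24}. An order of vanishing modulo $p$ also concludes the argument in \S 4 of \cite{Ber25}.
\end{rema}

\section{Galois measures}

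We now deduce Theorem A from Proposition \ref{key}. The previous section is not used.

\begin{lemm}
\label{Ldense}
The map $L/p \to C/p$ is bijective.
\end{lemm}

\begin{proof}
It is injective since $L \cap pC=pL$. Let $F \in C$ and fix $t \in T^\times$. By the Ax--Sen--Tate theorem, $F(0) \in \OO_K$ and $F(p^jt) \in \OO_{K_\infty}$ for all $j$. Choose $m$ such that $F \equiv F(0) \bmod p$ on $p^mT$. For $0 \leq j<m$, Proposition \ref{surj} provides $r_j \in R$ with $r_j(t) \equiv F(p^jt) \bmod p$. The function equal to $F(0)$ on $p^mT$, and to $V^jr_j$ on $p^jT^\times$ for $j<m$, belongs to $L$. It is congruent to $F$ modulo $p$ on $p^mT$ and at each $p^jt$, hence everywhere by Lemma \ref{eisenstein}.
\end{proof}

By Lemmas \ref{modp}, \ref{dense} and \ref{Ldense}, we have
\[ \Hom(C,S)=\Hom(L,S) \quad\text{and}\quad S\dcroc{X}=\Hom(\hatU(G),S)=\Hom(R,S), \]
and $\calK^\ast$ is restriction from $L$ to $R$. We extend $\pscal{\cdot,\cdot}$ by $K$-linearity to a pairing $R[1/p] \times S\dcroc{X}[1/p] \to S[1/p]$. An element $f$ of $S\dcroc{X}[1/p]$ then lies in $S\dcroc{X}$ if and only if $\pscal{R,f} \subset S$. By Lemma \ref{pV}, $V$ preserves $R[1/p]$.

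\begin{lemm}
\label{adjoint}
If $r \in R[1/p]$ and $f \in S\dcroc{X}[1/p]$, then $\pscal{Vr,f}=\pscal{r,\psi f}$.
\end{lemm}

\begin{proof}
We may assume that $r \in R_n$ and $f \in S\dcroc{X}$. Both sides are $S$-linear in $f$. They vanish when $f=[p^{n+1}]_G(X) \cdot g$ with $g \in S\dcroc{X}$, because $Vr \in R_{n+1}[1/p]$ and $\psi f=[p^n]_G(X) \cdot \psi g$. By Weierstrass division, it suffices to treat $f=X^i$. The claim is then an equality between two elements of $K$ that do not depend on $S$, so we may take $S=\OO_{\Cp}$.

In this case the two sides define linear forms on $\Cp \otimes A(G_{n+1})$. This space is spanned by the $t(X)$ with $t \in T$: by (D2), these are the evaluations at all the points of the reduced algebra $\Cp \otimes A(H_{n+1})$. So we may take $f=t(X)$, and then
\[ (\psi f)([p]_G(X)) = t(X) \cdot \frac{1}{q} \sum_{\omega \in G[p]} t(\omega). \]
If $t \in T^\times$, the character $\omega \mapsto t(\omega)$ is nontrivial, so $\psi f=0$. If $t=ps$, the character is trivial and $t(X)=s([p]_G(X))$, so $\psi f=s(X)$. In both cases, $\pscal{r,\psi f}=(Vr)(t)=\pscal{Vr,f}$.
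\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{key} and Lemma \ref{pV} give $R \subset L \subset R[1/p]$. Since $S$ is torsion-free, the restriction map $\Hom(L,S) \to \Hom(R,S)$ is injective, and its image is the set of $f \in S\dcroc{X}$ such that $\pscal{L,f} \subset S$. By Proposition \ref{key} and Lemma \ref{adjoint},
\[ \pscal{L,f} = \sum_{j \geq 0} \pscal{V^jR,f} = \sum_{j \geq 0} \pscal{R,\psi^jf}. \]
This is contained in $S$ if and only if $f$ is $\psi$-integral.

Finally, a measure $\mu$ is supported on $T^\times$ if and only if the measure $\mu \circ V$ is zero. Lemma \ref{adjoint} shows that $\calK^\ast(\mu \circ V)=\psi(\calK^\ast(\mu))$, and we conclude by the injectivity of $\calK^\ast$.
\end{proof}

\end{document}
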